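# A direct proof of the asymptotic expansion of classical spin networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and van der Veen proved that the evaluations of a classical spin network, with all colors multiplied by $n$, form a sequence of Nilsson type. Their proof rests on recoupling theory, Wilf–Zeilberger theory and the theory of $G$-functions. We give a proof that uses none of these. It consists of (a) a short count, which yields their rational formula for the generating series of all evaluations, and (b) a contour argument for the diagonal of a rational function, which needs no resolution of singularities and no nondegeneracy hypothesis.

## 1. Introduction

### 1.1. Spin networks and their asymptotics

Spin networks describe contractions of invariant tensors of $\mathrm{SU}(2)$, the best known example being the $6j$-symbol. Their behavior for large colors is a classical limit in the quantum theory of angular momentum. The main theorem of Garoufalidis and van der Veen [GV] says that every spin network has a complete asymptotic expansion in this limit. This includes degenerate networks such as the regular cube, which the stationary phase analysis of Costantino and Marché [CM] does not reach. Our purpose is to prove this theorem, and the rationality theorem of [GV], from textbook results.

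### 1.2. The evaluation of a spin network

A *spin network* $(\Gamma,\gamma)$ is a cubic ribbon graph $\Gamma$ with a coloring $\gamma$ of its edges by elements of $\mathbb N=\{0,1,\dots\}$. Loops and multiple edges are allowed, and $\Gamma$ need not be planar or connected. The network is *admissible* if, at each vertex with colors $a,b,c$, the numbers
$$\tfrac12(a+b-c),\qquad \tfrac12(a-b+c),\qquad \tfrac12(-a+b+c)$$
lie in $\mathbb N$.

Thicken an admissible network to an oriented surface made of disks and bands. In each disk, join the three pairs of half-edges by these numbers of disjoint arcs. We call the three bundles of arcs *angles*. A component without vertices receives one bivalent vertex with a single angle. Let $\mathcal I!$ be the product, over all angles, of the factorial of the number of arcs.

**Definition 1.1.** A permutation $\sigma_e$ of the $\gamma(e)$ strands in each band $e$ closes the arcs into $\ell(\sigma)$ loops. Put
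$$\langle\Gamma,\gamma\rangle_N=\frac1{\mathcal I!}\sum_{\sigma}N^{\ell(\sigma)}\prod_e\operatorname{sgn}(\sigma_e),$$
and put $\langle\Gamma,\gamma\rangle_N=0$ if the network is not admissible. The *standard evaluation* is $\langle\Gamma,\gamma\rangle=\langle\Gamma,\gamma\rangle_{-2}$.

### 1.3. The results

A *cycle* is a 2-regular subgraph of $\Gamma$, possibly empty or disconnected. We identify it with the coloring that is $1$ on its edges and $0$ elsewhere. Let $C$ be the set of cycles, and let $c\cdot c'\in\mathbb Z/2$ be the intersection number on the surface. For $X\subset C$, let $\epsilon_X(c)$ be $-1$ if $c\in X$ and $1$ otherwise. With one variable $z_e$ for each edge, define
$$P_X(z)=\sum_{c\in C}\epsilon_X(c)z^c,\qquad Q(X)=\sum_{\{c,c'\}\subset X}c\cdot c',\qquad b_X=2^{-|C|}\sum_{Y\subset C}(-1)^{Q(Y)+|X\cap Y|}.$$

**Theorem 1.2** ([GV]). *For every cubic ribbon graph,*
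$$\sum_\gamma\langle\Gamma,\gamma\rangle z^\gamma=\sum_{X\subset C}\frac{b_X}{P_X(z)^2}.$$
*All standard evaluations are integers, and each sequence $\langle\Gamma,n\gamma\rangle$ is exponentially bounded.*

**Definition 1.3.** A sequence $(a_n)$ is of *Nilsson type* if
$$a_n\sim\sum_{\lambda,\alpha,\beta}S_{\lambda,\alpha,\beta}\,\lambda^n n^\alpha(\log n)^\beta\,h_{\lambda,\alpha,\beta}(1/n),\tag{1}$$
with finitely many distinct triples $(\lambda,\alpha,\beta)$, where

- the $\lambda$ are algebraic and have a common absolute value $\rho>0$;
- $\alpha\in\mathbb Q$, $\beta\in\mathbb N$ and $S_{\lambda,\alpha,\beta}\in\mathbb C$;
- each $h_{\lambda,\alpha,\beta}$ lies in $1+xK[[x]]$ for one number field $K$, and its coefficient of $x^j$ is at most $A^jj!$ in absolute value, for some $A$.

The meaning of (1) is that, for every $M$, all sufficiently long truncations approximate $a_n$ with error $O(\rho^nn^{-M})$. As in [Ga2], the right side must be a nonzero formal series. The one exception is a sequence that is eventually zero, to which we assign the empty sum.

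**Theorem 1.4** ([GV]). *The sequence $\langle\Gamma,n\gamma\rangle$ is of Nilsson type for every spin network $(\Gamma,\gamma)$.*

By Theorem 1.2, this is a special case of the next statement.

**Theorem 1.5.** *Let $m\ge1$, let $R\in\mathbb Q(x_1,\dots,x_m)$ be regular at the origin, and let $\gamma\in\mathbb N^m$. The Taylor coefficients $a_n=[x^{n\gamma}]R$ form a sequence of Nilsson type.*

### 1.4. Earlier work

All three theorems are known, and our contribution is the proof. There are two standard routes to Theorem 1.4.

- The arithmetic route of [GV] and [Ga1] writes the evaluation as a hypergeometric multisum by recoupling. It obtains a differential equation from [WZ] and bounds denominators. It then applies the theorems of the Chudnovskys, Katz and André [CC, Ka, An] to get regular singularities with rational exponents.
- The geometric route, indicated in [GV], treats a diagonal as a period [Ch]. It applies the regularity of the Gauss–Manin connection and the monodromy theorem [De, Ka], whose usual proofs begin with resolution of singularities.

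We assume none of these results. We move a single torus of integration and bound its integral by its modulus of continuity. The differential equation comes out as a consequence.

Several ideas are borrowed. Evaluating at positive $N$ is Penrose's chromatic method [Pe], used by Westbury [We] for planar graphs and in [GV] in general. Our count replaces the group action argument of [GV]. A different derivation, by Gaussian integrals, is in [CM].

The closest precursor of Section 3 is Nilsson's theorem on the growth and ramification of algebraic integrals [Ni1], developed further in [Le, Ni2]. From it we take the elimination of one variable at a time, but we use this only for topology and carry no estimates through the induction. Bounding periods by real algebraic or analytic geometry is also an old idea; see Malgrange [Ma]. Deducing rational exponents from the Gelfond–Schneider theorem is Brieskorn's argument [Br]. The last step, from singularities to coefficients, is classical [Ju, Ga2]. For the continuation of diagonals under a nondegeneracy hypothesis, see Pochekutov [Po].

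## 2. Evaluation of spin networks

In this section we prove Theorem 1.2. We first compute the evaluation for positive $N$ and then interpolate.

### 2.1. Chromatic evaluation

**Lemma 2.1.** *For every positive integer $N$,*
$$\langle\Gamma,\gamma\rangle_N=\sum_{\substack{(c_1,\dots,c_N)\in C^N\\ c_1+\dots+c_N=\gamma}}(-1)^{\sum_{i<j}c_i\cdot c_j}.$$

*Proof.* A sum of cycles is admissible, so we may assume that $\gamma$ is admissible. The number $N^{\ell(\sigma)}$ counts the labelings of the arcs by $1,\dots,N$ that are constant along loops. Fix a labeling of the arcs and sum over $\sigma$ first.

This sum is a product over the edges. The factor of $e$ is the determinant of the $0$–$1$ matrix recording which labels at one end of $e$ equal which labels at the other end. It vanishes unless both ends carry the same labels, without repetition. In that case exactly one $\sigma_e$ contributes.

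In a surviving labeling, the label $i$ therefore traces out a cycle $c_i$, and $\sum c_i=\gamma$. Conversely, take any tuple of cycles with sum $\gamma$. The number of cycles through each angle equals its number of arcs, because three numbers are determined by their pairwise sums. So the tuple comes from exactly $\mathcal I!$ labelings, obtained by ordering the labels in each angle.

The sign $\prod_e\operatorname{sgn}(\sigma_e)$ records the parity of the number of crossings. Crossings occur only in the bands, between strands with different labels. Hence this parity is $\sum_{i<j}c_i\cdot c_j$. ∎

### 2.2. Proof of Theorem 1.2

Let $Y$ be the set of cycles occurring an odd number of times in $(c_1,\dots,c_N)$. Since the surface is orientable, $c\cdot c=0$, and so $\sum_{i<j}c_i\cdot c_j=Q(Y)$. Fourier inversion on $(\mathbb Z/2)^C$ gives
$$(-1)^{Q(Y)}=\sum_Xb_X(-1)^{|X\cap Y|}=\sum_Xb_X\prod_{i=1}^N\epsilon_X(c_i).$$
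By Lemma 2.1, for all positive $N$,
$$\sum_\gamma\langle\Gamma,\gamma\rangle_N\,z^\gamma=\sum_Xb_XP_X^N.\tag{2}$$

Adding or removing the empty cycle does not change $Q(Y)$. Thus $b_X=0$ if $X$ contains the empty cycle, and $P_X(0)=1$ for all other $X$. By the binomial theorem, each coefficient on the right of (2) is a polynomial in $N\in\mathbb Z$. The same is true on the left, so (2) holds for $N=-2$.

A polynomial that is integral at all positive integers is integral at all integers, by finite differences. So Lemma 2.1 also gives integrality. The exponential bound holds because the series converges near the origin. ∎

## 3. Asymptotic expansions

The rest of the paper proves Theorem 1.5, and with it Theorem 1.4. We study the series
$$G(t)=\sum_{n\ge0}a_nt^n,$$
which we may assume to be nonzero. We continue it analytically, bound its growth, determine the form of its singularities, and then read off (1).

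### 3.1. Classical tools

Besides basic topology and complex analysis, we use the following results. We identify $\mathbb C$ with $\mathbb R^2$. A multivalued function has *moderate growth* at a point with local coordinate $w$ if, on each sector of bounded opening, it is $O(|w|^{-A})$ for some $A$.

**(A) Semialgebraic sets** [BCR, Ch. 2 and 9].

1. A set defined from semialgebraic sets by a first-order formula is semialgebraic (Tarski–Seidenberg). A semialgebraic function of one real variable $r$ is $O(r^A)$ as $r\to\infty$, for some $A$.
2. The integral homology of a semialgebraic set is finitely generated.
3. (Hardt) If $f:Z\to W$ is a continuous semialgebraic map, then $W$ has a finite partition into path connected semialgebraic sets $B$ with the following property. For any $b\in B$ there is a semialgebraic homeomorphism $B\times f^{-1}(b)\to f^{-1}(B)$ over $B$ which is the identity over $b$.

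**(B) Fuchs–Frobenius** [CL, Ch. 4]. Consider a linear differential equation whose coefficients are meromorphic at $w=0$, with Laurent coefficients in a field $K\subset\mathbb C$. Suppose that all solutions have moderate growth. Then the singularity is regular, and its exponents $\alpha$ are the roots of a nonzero polynomial over $K$. Each $e^{2\pi i\alpha}$ is an eigenvalue of the local monodromy. If the exponents lie in $K$, the Frobenius recursion gives a basis of solutions that are finite sums of terms $w^\alpha(\log w)^ku(w)$, with $\alpha$ an exponent and $u\in K[[w]]$ convergent.

**(C) Gelfond–Schneider** [Ba]. If $\alpha$ and $e^{2\pi i\alpha}$ are both algebraic, then $\alpha$ is rational.

### 3.2. Integral representation and analytic continuation

Cauchy's formula and a geometric series give
$$G(t)=\int_{|x_j|=r_j}\Phi(t,x)\,dx,\qquad \Phi(t,x)=\frac{R(x)\,x^\gamma}{(2\pi i)^m\,x_1\cdots x_m\,(x^\gamma-t)},\tag{3}$$
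whenever the radii $r_j$ are small and $|t|<r^\gamma$. Here $dx=dx_1\wedge\dots\wedge dx_m$. To be able to move the torus, we remove more than the poles of $\Phi$.

**Lemma 3.1.** *There are a nonzero polynomial $H(t,x)$ and a finite set $\Sigma\subset\mathbb C$ such that $\Phi$ is holomorphic on $\Omega=\{H\ne0\}$, and $(t,x)\mapsto t$ is a Serre fibration $\Omega\to\mathbb C\setminus\Sigma$.*

*Proof.* Write $x_0=t$, and let $H_m$ be the denominator of $\Phi$. Given a nonzero $H_k\in\mathbb C[x_0,\dots,x_k]$ with $k\geq1$, remove its repeated factors. Let $H_{k-1}$ be the product of its leading coefficient and its discriminant with respect to $x_k$, the discriminant being $1$ in degree at most one. Then $H_{k-1}\neq0$. Put
$$\Omega_k=\{H_0\cdots H_k\ne0\}\subset\mathbb C^{k+1}.$$

The fiber of $\Omega_k\to\Omega_{k-1}$ over $y$ is the plane minus the roots $\theta_j(y)$ of $H_k(y,\cdot)$. These roots are simple, constant in number and locally continuous in $y$. Fix $y_0$ and a smooth bump function $\chi$ with small support and $\chi(0)=1$. For $y$ near $y_0$, the map
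$$x\mapsto x+\sum_j\chi\big(x-\theta_j(y_0)\big)\big(\theta_j(y)-\theta_j(y_0)\big)$$
is the identity plus a contraction. It is thus a homeomorphism of the plane, and it carries roots to roots. Hence $\Omega_k\to\Omega_{k-1}$ is a fiber bundle.

A composition of fiber bundles is a Serre fibration. Take $H=H_0\cdots H_m$, and let $\Sigma$ be the zero set of $H_0$. ∎

Let $U_s\subset\mathbb C^m$ be the fiber of $\Omega$ over $s$, and let $T=(S^1)^m$. A continuous map $\tau:T\to U_s$ has a *period*, the holomorphic germ
$$I_\tau(t)=\int_\tau\Phi(t,x)\,dx\qquad(t\text{ near }s),$$
computed on any sufficiently close smooth approximation of $\tau$. The form is closed, and a compact subset of $U_s$ lies in $U_t$ for $t$ near $s$. This has two consequences.

- The period depends only on the class of $\tau$ in $H_m(U_s;\mathbb Z)$, and does so additively.
- If $\tau$ moves continuously over a path in $\mathbb C\setminus\Sigma$, then its periods form an analytic continuation along that path.

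**Lemma 3.2.** *The function $G$ continues along every path in $\mathbb C\setminus\Sigma$ from a base point $t_*$ in its disk of convergence, and each germ so obtained is a period. The germs obtained at $t_*$ span a finite-dimensional space $V$, on which every monodromy operator has algebraic eigenvalues.*

*Proof.* Choose positive reals $\nu_0,\dots,\nu_m$, linearly independent over $\mathbb Q$, with $\nu_0>\sum_j\gamma_j\nu_j$. Distinct monomials have distinct orders in $\varepsilon$ on the torus
$$|t|=\varepsilon^{\nu_0},\qquad |x_j|=\varepsilon^{\nu_j}.$$
For small $\varepsilon$, one monomial of $H$ therefore dominates the sum of the others, and this torus lies in $\Omega$. By (3), the germ of $G$ at $t_*=\varepsilon^{\nu_0}$ is a period. Homotopy lifting moves its torus over any path, which proves the first assertion.

Let $\Lambda$ be the additive group generated by the continuations of $G$ along loops at $t_*$. It lies in a homomorphic image of $H_m(U_{t_*};\mathbb Z)$, so it is finitely generated by (A2). A monodromy operator preserves $\Lambda$, and hence satisfies a monic polynomial over $\mathbb Z$. It satisfies the same polynomial on $V$, the complex span of $\Lambda$. ∎

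### 3.3. Moderate growth

The next lemma is the only estimate on periods that we need.

**Lemma 3.3.** *Every branch of $G$ has moderate growth at each point of $\Sigma\cup\{\infty\}$.*

*Proof.* Let $W\subset\mathbb C\setminus\Sigma$ be an open half-disk or half-plane, and let $g$ be a branch of $G$ on $W$. Consider the compact sets
$$W_r=\{t\in W:\ |t|\le r,\ \operatorname{dist}(t,\partial W)\ge1/r\}.$$
It suffices to bound $g$ on $W_r$ by a power of $r$. Indeed, we can then apply this bound to four small half-disks centered at a point of $\Sigma$, and to four half-planes at infinity.

*Step 1: a semialgebraic family of tori.* Apply (A3) to the part of $\Omega$ over $W$, and choose a point $b$ in each piece $B$. The germ of $g$ at $b$ is the period of a map $T\to U_b$. Since $U_b$ is open, the Stone–Weierstrass theorem lets us take this map to be polynomial in the real coordinates. Transport it over $B$ by the trivialization.

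We obtain maps $\tau_s:T\to U_s$ for all $s\in W$. The map $(s,\zeta)\mapsto\tau_s(\zeta)$ is semialgebraic, and it is continuous on each $B\times T$. As $B$ is path connected, $I_{\tau_s}$ is the germ of $g$ at $s$ for every $s$.

*Step 2: smoothing.* Call $(s,\varepsilon,\delta)\in W\times(0,1]^2$ *safe* if

1. whenever $|t-s|<\varepsilon$ and $\operatorname{dist}(x,\tau_s(T))\le\varepsilon$, we have $t\in W$, $x\in U_t$ and $|\Phi(t,x)|\le1/\varepsilon$;
2. whenever $|\zeta-\zeta'|\le\delta$, we have $|\tau_s(\zeta)-\tau_s(\zeta')|\le\varepsilon$.

Since $T$ is compact, every $s$ belongs to a safe triple. A triple stays safe when $\delta$ decreases.

Given a safe triple, convolve $\tau_s$ on the group $T$ with a nonnegative bump function of mass one at scale $\delta$. By condition 2, the resulting smooth map $\tilde\tau$ is within $\varepsilon$ of $\tau_s$. Its first derivatives are $O(\varepsilon/\delta)$, because the derivatives of the bump have mean zero and $L^1$-norm $O(1/\delta)$.

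By condition 1, the straight homotopy from $\tau_s$ to $\tilde\tau$ stays in $U_t$ for all $|t-s|<\varepsilon$. So $\int_{\tilde\tau}\Phi\,dx$ is holomorphic on this disk, and equals $g$ there. It follows that
$$|g(t)|\le c_m\,\varepsilon^{-1}(\varepsilon/\delta)^m\le c_m\,\delta^{-m}\qquad(|t-s|<\varepsilon),\tag{4}$$
where $c_m$ depends only on $m$.

*Step 3: a polynomial bound.* Let $\delta(r)$ be the supremum of those $\delta\in(0,1]$ for which the disks $|t-s|<\varepsilon$, with $(s,\varepsilon,\delta)$ safe, cover $W_r$. It is positive because $W_r$ is compact. It is defined by a first-order formula, so $1/\delta(r)=O(r^A)$ by (A1). Now (4) gives $|g|=O(r^{mA})$ on $W_r$. ∎

### 3.4. The singularities of $G$

**Lemma 3.4.** *Let $\xi$ be a singular point of $G$ on its circle of convergence. Then $\xi$ is algebraic. For small $w$ with $|\arg w|<\pi$, the function $G(\xi e^{-w})$ is a finite complex linear combination of terms*
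$$w^\alpha(\log w)^k\,u(w),\qquad \alpha\in\mathbb Q,\quad k\in\mathbb N,\quad u\in\mathbb Q(\xi)[[w]]\text{ convergent}.\tag{5}$$

*Proof.* We first construct a differential equation, by Riemann's Wronskian argument. Let $v=(v_1,\dots,v_d)$ be a basis of $V$. The monic equation
$$\operatorname{Wr}(v_1,\dots,v_d,y)/\operatorname{Wr}(v_1,\dots,v_d)=0$$
has solution space $V$. Its coefficients are ratios of $d\times d$ minors. They are single-valued and meromorphic on $\mathbb C\setminus\Sigma$, since monodromy multiplies all these minors by the same determinant.

At a point of $\Sigma\cup\{\infty\}$ with local coordinate $w$, write the local monodromy as $v\mapsto ve^{2\pi iE}$. Then $vw^{-E}$ is single-valued, and hence meromorphic by Lemma 3.3. Each minor is therefore $w^{\operatorname{tr}E}$ times a meromorphic function. So the coefficients of the equation are meromorphic on the sphere, that is, rational.

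We thus have a nontrivial relation $\sum_{j=0}^dp_j(t)G^{(j)}(t)=0$ with $p_j\in\mathbb C[t]$. Since all $a_n$ are rational, this is a linear system over $\mathbb Q$ for the coefficients of the $p_j$. We may therefore take $p_j\in\mathbb Q[t]$. The relation holds for all continuations of $G$, so $p_d\neq0$ and its solution space is $V$.

The singular point $\xi$ must be a root of $p_d$, so it is algebraic. It also lies in $\Sigma$. Substituting $t=\xi e^{-w}$ gives an equation as in (B), over the field $\mathbb Q(\xi)$, and its solutions have moderate growth by Lemma 3.3. Each exponent $\alpha$ is then algebraic, and $e^{2\pi i\alpha}$ is algebraic by Lemma 3.2. By (C), the exponents are rational. The last part of (B) gives (5). ∎

### 3.5. Proof of Theorem 1.5

If $G$ is entire, it is a polynomial by Lemma 3.3, and $a_n$ is eventually zero. Otherwise let $1/\rho$ be its radius of convergence. There are finitely many singular points $\xi$ on the circle of convergence, and at least one. Let $K$ be the number field that they generate.

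*The expansion.* By Lemma 3.2, $G$ extends to a slightly larger disk, slit radially outward from each $\xi$. Push the contour in Cauchy's formula out to $|t|=e^\eta/\rho$, for small $\eta>0$, and put $t=\xi e^{-w}$ along the slits. This gives
$$a_n=\sum_\xi\frac{\xi^{-n}}{2\pi i}\int_{\mathcal H}G(\xi e^{-w})\,e^{nw}\,dw+O(\rho^ne^{-\eta n}),\tag{6}$$
where $\mathcal H$ starts at $-\eta$, circles the origin counterclockwise and returns to $-\eta$.

Let $\kappa(s)$ be the reciprocal of Euler's gamma function at $-s$. It is entire, its zeros are simple and are exactly the points of $\mathbb N$, and $\kappa(s+1)=-(s+1)\kappa(s)$. Differentiating Hankel's formula gives
$$\frac1{2\pi i}\int_{\mathcal H}w^s(\log w)^ke^{nw}\,dw=\partial_s^k\big(\kappa(s)\,n^{-s-1}\big)+O(e^{-\eta n}).\tag{7}$$
A remainder of size $O(|w|^M)$, with $M>0$, contributes $O(n^{-M-1})$, as one sees by collapsing $\mathcal H$ onto $[-\eta,0]$. We may therefore integrate (5) term by term to get an asymptotic expansion. If $u=\sum_ju_jw^j$, the result is
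$$\partial_s^k\Big(\kappa(s)\,n^{-s-1}\sum_{j\geq0}(-1)^j(s+1)\cdots(s+j)\,u_j\,n^{-j}\Big)\Big|_{s=\alpha}.$$

By the Leibniz rule, this is a complex linear combination of series $n^{-\alpha-1}(\log n)^\beta h(1/n)$, where
$$h(x)=\sum_{j\ge0}(-1)^ju_j\;\partial_s^l\big((s+1)\cdots(s+j)\big)\big|_{s=\alpha}\;x^j\ \in K[[x]],\qquad 0\le l\le k.$$
On the circle $|s-\alpha|=1$ we have $|(s+1)\cdots(s+j)|\le(|\alpha|+2)^jj!$. Since $u$ converges, Cauchy's inequality bounds the coefficient of $x^j$ in $h$ by $A^jj!$ for $j\geq1$.

*Normalization.* Collect the finitely many series $n^{-\alpha-1}h(1/n)$ that have the same $\xi$, the same $\beta$ and the same class of $\alpha$ modulo $\mathbb Z$. Gaussian elimination over $K$ gives a basis of their span with distinct leading powers of $n$ and with leading coefficients $1$. Linear combinations and shifts of the index preserve the factorial bound, after enlarging $A$. In these bases, (6) takes the form (1) with $\lambda=1/\xi$.

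*Nonvanishing.* Expand $G(\xi e^{-w})=\sum c_{s,k}\,w^s(\log w)^k$. Since $\xi$ is singular, $c_{s,k}\ne0$ for some $(s,k)\notin\mathbb N\times\{0\}$. Fix this $s$, and take $k$ maximal.

The main term of (7) is $n^{-s-1}$ times a polynomial in $\log n$. Its degree is exactly $k$ if $s\notin\mathbb N$, and exactly $k-1$ if $s\in\mathbb N$. Smaller values of $k$ give smaller degrees, other values of $s$ give other powers of $n$, and other points $\xi$ give other growth rates. So this term is not cancelled, and the right side of (1) is nonzero. This proves Theorems 1.5 and 1.4. ∎
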